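\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Nc}{{\mathcal N}}
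\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Wc}{{\mathcal W}}
\renewcommand{\gg}{{\mathfrak g}}
\newcommand{\dg}{{\mathfrak d}}
\newcommand{\pg}{{\mathfrak p}}
\newcommand{\zg}{{\mathfrak z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spa}{span}

\title[Cartan subalgebras and solvable Lie groups]
{The $C^*$-algebras of solvable Lie groups need not have Cartan subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{solvable Lie group; Cartan subalgebra; twisted \'etale groupoid}
\subjclass[2020]{Primary 22D25; Secondary 22E27, 22A22, 46L05, 46L80}

\begin{document}
\parskip=5pt

\begin{abstract}
We show that the $C^*$-algebra of a connected Lie group may have no Cartan subalgebra.
If $G$ is connected, solvable and of exponential growth, then $C^*(G)$ is not even a quotient of the $C^*$-algebra of a twisted \'etale groupoid.
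Cartan subalgebras also fail to exist for many nilpotent groups, including the unitriangular groups of size at least four.
If $G$ is simply connected and solvable with $\dim G\le4$, then $C^*(G)$ has a Cartan subalgebra if and only if $G$ has polynomial growth and is not the Engel group.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares two ways of putting coordinates on the $C^*$-algebra of a Lie group~$G$:
\begin{enumerate}[1.]
\item A \emph{layering} of the unitary dual.
For completely solvable $G$, I.~and D.~Belti\c t\u a \cite{BB24} select polarizations continuously on each of finitely many layers $\Omega\subseteq\widehat G$.
They assemble the induced representations into a continuous field of Hilbert spaces, and deduce that the subquotient of $C^*(G)$ with spectrum $\Omega$ is $\Cc_0(\Omega,\Kc(\Hc))$.
\item A \emph{Cartan subalgebra}, i.e., a maximal commutative $C^*$-subalgebra that contains an approximate unit, is the range of a faithful conditional expectation, and whose normalizers generate the algebra.
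By \cite{Ku86} and \cite{Re08}, this amounts to a presentation of the whole algebra by a topologically principal twisted \'etale groupoid.
\end{enumerate}
Each algebra $\Cc_0(\Omega,\Kc(\Hc))$ has a Cartan subalgebra, consisting of the functions with diagonal values.
It is not clear whether such subalgebras can be made to fit together.

Li and Renault \cite{LR19} began the systematic study of the existence problem for Cartan subalgebras.
They found Cartan subalgebras in the $C^*$-algebras of many connected Lie groups, and ruled them out for the reduced $C^*$-algebras of certain discrete groups, such as the nonabelian free groups.
This leaves the following question:
\emph{does the $C^*$-algebra of every connected Lie group have a Cartan subalgebra?}
To our knowledge, no connected counterexample was known.

We answer the question in the negative.
Our groups are amenable, so the answer covers both the full and the reduced $C^*$-algebra.
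More precisely, we prove the following.
\begin{itemize}
\item There is no Cartan subalgebra for \emph{any} connected solvable Lie group of exponential growth (Theorem~\ref{expgrowth}).
\item For nilpotent groups, a Cartan subalgebra imposes a rigidity condition on the coadjoint orbits (Theorem~\ref{nilpotent}).
That condition fails for the unitriangular groups of size at least four, and generically in large families of two-step groups (Corollary~\ref{families}).
\item Cartan subalgebras do exist for a class of groups with toric symmetry (Theorem~\ref{existence}).
This completes the answer for the simply connected solvable groups of dimension at most four, and for the exponential groups with an abelian ideal of codimension one (Corollary~\ref{classification}).
\end{itemize}
The first result actually excludes all twisted \'etale groupoid models, Hausdorff or not.
It applies, for instance, to the $ax+b$ group, whose $C^*$-algebra is separable and of type~I.
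By comparison, the obstruction to groupoid models found in \cite{BS21} concerns untwisted groupoids.

We work with continuous fields like those of \cite{BB24}, which we need only on layers of a simple kind, where they are classical, and which we use in two directions.
When the field of Hilbert spaces given by a selection of polarizations has a frame adapted to a torus action, we obtain a Cartan subalgebra.
In the other direction, the field carries an integer index, which is locally constant on the layer and so persists as one approaches the characters of~$G$.
We show that this index forces any Cartan subalgebra to select compact connected groups inside the limit sets of the coadjoint orbits.
These groups play the role of the leaves of a polarization.
Unlike polarizations, however, they can neither lie in a line nor move in a continuous family through a given point.
These two facts give the obstructions.

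Several ingredients have well-known ancestors.
The Fredholm index as an obstruction to block diagonal approximation belongs to the theory of quasidiagonality started in \cite{Ha70}.
Its even analogue comes from \cite{Vo83} and \cite{Lo88}, and for Heisenberg groups from \cite{ENN93}.
Lemma~\ref{limit} uses limit operators in the spirit of \cite{SpW17}.
For recent work on the Cartan subalgebras of the Toeplitz algebra, a close relative of our first examples, see \cite{KS26}.

Section~\ref{Sect_prel} collects facts on normalizers and on the continuous fields that we use.
Section~\ref{Sect_leaves} constructs the leaves; the main technical result there is Theorem~\ref{dense}.
The results listed above are stated and proved in Section~\ref{Sect_main}.

\subsection*{General notation}
Lie groups are written as Roman capitals, and their Lie algebras as the matching Gothic letters.
Nilpotent Lie groups are assumed connected and simply connected.
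For such a group, $C^*(G)$ is liminal, and $\widehat G$ is homeomorphic to the coadjoint orbit space $\gg^*/G$ by \cite{Br73}.
The characters of $G$ form the subspace $[\gg,\gg]^\perp$, and $\gg(\lambda)$ is the isotropy algebra of $\lambda\in\gg^*$.

We write $H_{2l+1}$ for the Heisenberg group of dimension $2l+1$.
The \emph{Engel group} is the four-dimensional nilpotent group with brackets $[X,Y_0]=Y_1$ and $[X,Y_1]=Y_2$.
A connected Lie group has polynomial growth if all eigenvalues of all the operators $\ad x$ are purely imaginary, and exponential growth otherwise \cite{Je73}.

\section{Preliminaries}\label{Sect_prel}

\subsection{Regular commutative subalgebras}

\begin{definition}\label{regular}
Let $\Bc=\Cc_0(X)$ be a commutative $C^*$-subalgebra of a $C^*$-algebra $\Ac$.
Its set of \emph{normalizers} is
$$\Nc:=\{n\in\Ac\mid n\Bc n^*\cup n^*\Bc n\subseteq\Bc\}.$$
We call $(\Ac,\Bc)$ a \emph{regular pair} if $\Bc$ contains an approximate unit of $\Ac$ and $\spa\Nc$ is dense in~$\Ac$.
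\end{definition}

\begin{remark}\label{quotients}
The image of a regular pair under a surjective $*$-morphism is a regular pair.
Every Cartan subalgebra gives a regular pair.
So does the algebra of functions on the unit space, inside any $C^*$-completion of the convolution algebra of a twisted \'etale groupoid with locally compact Hausdorff unit space.
Indeed, the sections supported in bisections are normalizers.
\end{remark}

In a regular pair, $\Nc$ contains $\Bc$ and is closed under products and adjoints, and $|n|:=(n^*n)^{1/2}\in\Bc$ for $n\in\Nc$.
By \cite{Ku86} (see also \cite[\S4]{Re08}), each $n\in\Nc$ defines a homeomorphism $\theta_n\colon\{|n|>0\}\to\{|n^*|>0\}$, with inverse $\theta_{n^*}$, such that
\begin{equation}\label{theta}
(n^*bn)(x)=b(\theta_n(x))\,|n|(x)^2\qquad(b\in\Bc,\ |n|(x)>0).
\end{equation}

Let $\pi$ be a representation of $\Ac$ on $\Hc$.
Its \emph{eigenspaces} are
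$$\Hc_x:=\{v\in\Hc\mid(\forall b\in\Bc)\ \pi(b)v=b(x)v\}\qquad(x\in X).$$
For $v\in\Hc_x$ we have $\|\pi(n)v\|=|n|(x)\|v\|$.
If this is nonzero, then by \eqref{theta} the state of $\Bc$ defined by $\pi(n)v$ is the character $\theta_n(x)$, so $\pi(n)v\in\Hc_{\theta_n(x)}$.
The same applies to $n^*$.
Hence, if $|n|(x)>0$, then
\begin{equation}\label{permute}
|n|(x)^{-1}\pi(n)\text{ maps $\Hc_x$ unitarily onto $\Hc_{\theta_n(x)}$,}
\end{equation}
while $\pi(n)\Hc_x=\{0\}$ if $|n|(x)=0$.

\subsection{A continuous field of Hilbert spaces and its index}\label{Sect_field}

Let $N_1$ be a nilpotent Lie group with Lie algebra $\zg\oplus\spa\{X_i,Y_i\mid1\le i\le l\}$.
We assume that $\zg$ is central, that $[X_i,Y_i]=Z_i\in\zg\setminus\{0\}$, and that all other brackets of basis vectors vanish.
The torus $\TT^l$ acts on $N_1$ by rotating the planes $\spa\{X_i,Y_i\}$.

The generic layer of $\widehat{N_1}$ is
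$$\Omega:=\{\lambda\in\zg^*\mid\lambda(Z_i)\ne0\text{ for }i=1,\dots,l\}.$$
On it we select the polarization $\pg=\zg+\spa\{Y_1,\dots,Y_l\}$, and we denote the induced representations by $\pi_\lambda$.
Their Hilbert spaces form a continuous field over $\Omega$ as in \cite[\S3]{BB24}.
The rescaled Hermite functions $(v_\nu)_{\nu\in\NN^l}$ are a continuous orthonormal frame of that field, and we use them to identify each fibre with $\ell^2(\NN^l)$.
We will use the following classical facts, the first of which is the model case of \cite[Th.~3.6]{BB24}.
\begin{enumerate}[(F1)]
\item We have $\pi_\lambda(C^*(N_1))=\Kc(\ell^2(\NN^l))$, and the maps $\lambda\mapsto\pi_\lambda(a)$ are norm continuous on $\Omega$.
They identify the ideal with spectrum $\Omega$ with $\Cc_0(\Omega,\Kc(\ell^2(\NN^l)))$.
\item A unitary representation of $N_1$ in which $\exp\zg$ acts by the character $\lambda\in\Omega$ is a multiple of $\pi_\lambda$.
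The family $(\pi_\lambda)_{\lambda\in\Omega}$ is faithful on $C^*(N_1)$.
\item The action of $t\in\TT^l$ is implemented in $\pi_\lambda$ by the diagonal unitary
$W_\lambda(t)v_\nu=t_1^{\pm\nu_1}\cdots t_l^{\pm\nu_l}v_\nu$,
where the signs depend only on the signs of the $\lambda(Z_i)$.
\end{enumerate}

Fix a projection $e_\infty\in M_q(\CC)$.
Let $T\in e_\infty+M_q(\Kc(\Hc))$ be self-adjoint, with $1/2$ outside its spectrum.
We put
$$\ind T:=[1_{(1/2,\infty)}(T)]-[e_\infty]\in K_0(\Kc(\Hc))=\ZZ.$$
This integer is homotopy invariant and additive over finite direct sums.
It vanishes if $\|T-e_\infty\|<1/2$.

For $N_1=H_{2l+1}$ we have $\Omega=\RR\setminus\{0\}$, and the ideal in (F1) is the kernel of the map $\sigma\colon C^*(H_{2l+1})\to\Cc_0(\RR^{2l})$ given by the characters.
The next lemma is essentially contained in \cite{ENN93}.

\begin{lemma}\label{index}
Let $a=a^*\in M_q(C^*(H_{2l+1}))$.
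Assume that $e:=e_\infty+\sigma(a)$ is a projection and that $\beta:=[e]-[e_\infty]\ne0$ in $K_0(\Cc_0(\RR^{2l}))$.
Then there is a sequence $\lambda_j\to0$ in $\Omega$ such that $\ind(e_\infty+\pi_{\lambda_j}(a))$ is defined and nonzero for all~$j$.
\end{lemma}

\begin{proof}
Put $h:=e_\infty+a$.
By (F1), there is $\varepsilon>0$ with $\|\pi_\lambda(h^2-h)\|\le1/8$ for $0<|\lambda|\le\varepsilon$.
Let $\Dc$ be the quotient of $C^*(H_{2l+1})$ whose spectrum consists of these $\pi_\lambda$ and of the characters.
Over $\Dc$, the spectral projection of $h$ for $(1/2,\infty)$ defines a lift $\tilde\beta\in K_0(\Dc)$ of~$\beta$.

Suppose that $\ind\pi_\varepsilon(h)=\ind\pi_{-\varepsilon}(h)=0$.
Then $\tilde\beta$ comes from $K_0(\Ic)$, where $\Ic\subseteq\Dc$ is the kernel of $\pi_\varepsilon\oplus\pi_{-\varepsilon}$.
The spectrum of $\Ic$ is open in $\widehat{H_{2l+1}}$, so the map $\Ic\to\Cc_0(\RR^{2l})$ factors through $C^*(H_{2l+1})$.
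But $K_0(C^*(H_{2l+1}))=0$ by the Connes--Thom isomorphism \cite{Co81}.
Hence $\beta=0$, a contradiction.

Thus one of the two indices is nonzero.
By (F1), $\ind\pi_\lambda(h)$ is constant on $[-\varepsilon,0)$ and on $(0,\varepsilon]$, and the assertion follows.
\end{proof}

\section{Compact leaves defined by regular subalgebras}\label{Sect_leaves}

\subsection{Leaves in a commutative quotient}

In this subsection $(\Ac,\Bc)$ is a regular pair, and $\sigma\colon\Ac\to\Cc_0(E)$, $a\mapsto\hat a$, is a surjective $*$-morphism.
Every $\xi\in E$ restricts to a nonzero character $x(\xi)\in X$ of $\Bc$.
Hence the \emph{fibre}
$$\Phi(\xi):=\{\eta\in E\mid x(\eta)=x(\xi)\}$$
is compact.
For $n\in\Nc$ the function $|\hat n|$ is constant on fibres.
Put $\Nc_\xi:=\{n\in\Nc\mid\hat n(\xi)\ne0\}$.
Since $\spa\Nc$ is dense, the map
$$\iota_\xi\colon\Phi(\xi)\to\TT^{\Nc_\xi},\qquad
\eta\mapsto\bigl(\hat n(\eta)/\hat n(\xi)\bigr)_{n\in\Nc_\xi},$$
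is a homeomorphism onto its image.

\begin{definition}\label{leaf}
A \emph{leaf through $\xi$} is a set $C\subseteq\Phi(\xi)$ such that $\iota_\xi(C)$ is a nontrivial closed connected subgroup of $\TT^{\Nc_\xi}$.
We denote by $\Lambda$ the set of points of $E$ through which there is a leaf.
\end{definition}

\begin{remark}\label{noline}
A leaf is compact, connected and homogeneous, and has more than one point.
A nondegenerate compact interval is not homogeneous, so no leaf embeds into~$\RR$.
\end{remark}

\begin{hypothesis}\label{hyp}
We are given a representation $\pi=\bigoplus_j\pi_j$ of $\Ac$ on a separable Hilbert space $\Hc=\bigoplus_j\Hc_j$ with the following properties.
\begin{enumerate}[(i)]
\item Every eigenspace $\Hc_{j,x}$ of $\pi_j$ is finite-dimensional, and $\Hc_j=\bigoplus_x\Hc_{j,x}$.
\item $\pi(\Ker\sigma)\subseteq\Kc(\Hc)$.
\end{enumerate}
\end{hypothesis}

Under this hypothesis, let $Y$ be the countable set of pairs $y=(j,x)$ with $\Hc_y:=\Hc_{j,x}\ne\{0\}$.
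We write $b(y):=b(x)$ for $b\in\Bc$, and $ny:=(j,\theta_n(x))$ if $n\in\Nc$ and $|n|(y)>0$.
Let $P_y$ be the projection onto $\Hc_y$, and put $P_Z:=\sum_{y\in Z}P_y$ for $Z\subseteq Y$.
We write $y_i\to\infty$ if the sequence eventually leaves every finite set.
In that case $\|KP_{y_i}\|\to0$ for every compact operator~$K$.

A finite set $\Sc=\Sc^*\subseteq\Nc$ and a number $\delta>0$ define a \emph{graph} on $Y$: we join $y$ to $ny$ whenever $n\in\Sc$ and $|n|(y)\ge\delta$.
This relation is symmetric, because $|n^*|(ny)=|n|(y)$.
Call $c\in M_q(\Ac)$ \emph{adapted} to the graph if $P_z\pi(c)P_y=0$ unless $y$ and $z$ are equal or joined.
The adapted elements form a self-adjoint linear space.
If $c$ is adapted, then $\pi(c)$ commutes with $P_Z$ for every connected component $Z$ of the graph.

Let $f(t):=\max(0,1-\delta/t)$, with $f(0):=0$.
For $n\in\Sc$, the element $nf(|n|)$ is adapted by \eqref{permute}, and it lies within $\delta$ of~$n$.
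Therefore \emph{every finite subset of $M_q(\Ac)$ can be approximated arbitrarily well by elements adapted to one graph}.

\begin{lemma}\label{limit}
Assume Hypothesis~\ref{hyp}.
Fix a graph as above, and let $s$ be the cardinality of~$\Sc$.
\begin{enumerate}[{\rm(i)}]
\item\label{limit1} For each $r\in\NN$ and all but finitely many $y\in Y$, the ball of radius $r$ about $y$ has at most $(r+1)^s$ points.
\item\label{limit2} Let $y_i\to\infty$, and assume that the (possibly infinite) cardinality of the component of $y_i$ tends to infinity.
Then $\Lambda\ne\emptyset$, and
$$\limsup_i\|\pi(a)P_{y_i}\|\le\sup_{\xi\in\Lambda}\|\hat a(\xi)\|\qquad(a\in M_q(\Ac)).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_i\to\infty$ be any sequence of nonisolated vertices, and let $\omega$ be a free ultrafilter on $\NN$.
Let $\pi^\omega$ be the representation of $\Ac$ on the Hilbert space ultrapower $\Hc^\omega$.
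Each point $\mathbf z=(z_i)$ of the ultrapower of the set $Y$ gives a nonzero subspace $\Hc_{\mathbf z}\subseteq\Hc^\omega$, the ultraproduct of the spaces $\Hc_{z_i}$.
Distinct points give orthogonal subspaces.

Put $\mathbf y:=(y_i)$.
The algebra $\Bc$ acts on $\Hc_{\mathbf y}$ by the character $x\colon b\mapsto\lim_\omega b(y_i)$.
This character is nonzero, since $|n|(x)\ge\delta$ for some $n\in\Sc$.
Put $\Nc_x:=\{n\in\Nc\mid|n|(x)>0\}$.
By \eqref{permute},
$$\Lc:=\overline{\spa}\,\pi^\omega(\Ac)\Hc_{\mathbf y}
=\bigoplus_{\mathbf z\in\Nc_x\mathbf y}\Hc_{\mathbf z}.$$
Let $\rho$ be the restriction of $\pi^\omega$ to $\Lc$.
The ideal $\Ker\sigma$ annihilates $\Hc_{\mathbf y}$, and hence all of $\Lc$.
So $\rho(\Ac)\simeq\Cc_0(E_\rho)$ for a nonempty closed set $E_\rho\subseteq E$.

Since $\rho(\Ac)$ is commutative, we have $\rho(b)=b(x)1$ for all $b\in\Bc$.
It follows that $\rho(n)=0$ for $n\in\Nc\setminus\Nc_x$.
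For $n\in\Nc_x$, the operator $\rho(n)/|n|(x)$ is unitary, and it induces a permutation $[n]$ of the summands $\Hc_{\mathbf z}$.
The set $\Nc_x$ is closed under products and adjoints, so these permutations form a group~$\Delta$.
This group is abelian and transitive, hence simply transitive.
Let $\Delta'\subseteq\Delta$ be the subgroup generated by the $[n]$ with $n\in\Sc\cap\Nc_x$.
Note that if $n\in\Sc\setminus\Nc_x$ and $\mathbf z\in\Delta\mathbf y$, then $|n|(z_i)<\delta$ for $\omega$-almost all~$i$.

\eqref{limit1}
If the assertion fails, we can choose the $y_i$ so that the ball about each of them contains $(r+1)^s+1$ distinct points.
These points are reached from $y_i$ by words of length at most $r$ in $\Sc$.
The list of words is the same for $\omega$-almost all $i$, and all its letters lie in $\Nc_x$.
We obtain more than $(r+1)^s$ distinct elements of $\Delta$, each a product of at most $r$ factors taken from at most $s$ commuting elements.
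This is impossible.

\eqref{limit2}
Suppose that $\Delta'$ is finite, and choose representing sequences for the points of $\Delta'\mathbf y$.
For $\omega$-almost all $i$, their $i$-th terms form a set that contains $y_i$ and is closed under passing to neighbours.
This contradicts the assumption on the components.
So the finitely generated abelian group $\Delta'$ is infinite, and $\Delta$ has an element of infinite order.
Therefore the identity component $\widehat\Delta_0$ of the compact dual group $\widehat\Delta$ is nontrivial.

For $\chi\in\widehat\Delta$, let $w_\chi$ be the unitary on $\Lc$ that acts on $\Hc_{g\mathbf y}$ by the scalar $\chi(g)$.
Then
$$w_\chi\rho(n)w_\chi^*=\chi([n])\rho(n)\qquad(n\in\Nc_x).$$
Thus $\widehat\Delta$ acts on $\rho(\Ac)$, and hence on $E_\rho$.
For $\xi\in E_\rho$ we have $E_\rho\subseteq\Phi(\xi)$, $\Nc_\xi=\Nc_x$, and $\iota_\xi(\chi\xi)=(\chi([n]))_n$.
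So $\widehat\Delta_0\xi$ is a leaf through $\xi$, which shows that $E_\rho\subseteq\Lambda$.
Finally,
$$\lim_\omega\|\pi(a)P_{y_i}\|\le\|\rho(a)\|\le\sup_\Lambda\|\hat a\|,$$
and $\omega$ was arbitrary.
\end{proof}

\begin{proposition}\label{odd}
Assume Hypothesis~\ref{hyp}.
If $\Lambda=\emptyset$, then every Fredholm operator in $1+\pi(\Ac)$ has Fredholm index zero.
\end{proposition}

\begin{proof}
By stability of the index, it suffices to consider $1+\pi(c)$ with $c$ adapted to some graph.
All components of that graph are finite, by Lemma~\ref{limit}\eqref{limit2}.
So $1+\pi(c)$ is a direct sum of operators on finite-dimensional spaces.
Its kernel and the kernel of its adjoint therefore have the same dimension.
\end{proof}

\begin{theorem}\label{dense}
Let $(\Ac,\Bc)$ be a regular pair.
Let $\sigma$ be the composition of a surjective $*$-morphism $\Ac\to C^*(H_{2l+1})$ with the map onto $\Cc_0(E)$, $E=\RR^{2l}$, given by the characters.
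Then $\Lambda$ is dense in~$E$.
\end{theorem}

\begin{proof}
Suppose that an open ball $O\subseteq E$ does not meet $\Lambda$.
Choose a projection $e\in e_\infty+M_q(\Cc_c(O))$ such that $[e]-[e_\infty]$ generates $K_0(\Cc_0(E))$.
Choose $b\in\Cc_c(X)$ with $0\le b\le1$ and $\hat b=1$ on the support of $e-e_\infty$.
Since $b=bb'$ for some $b'\in\Bc$, the function $\hat b$ has compact support.

By translating $e$ we get a path of projections $(e_\tau)_{0\le\tau\le1}$ with $e_0=e$ and $(e_1-e_\infty)\hat b=0$.
Lift $e_\tau-e_\infty$ to a continuous path of self-adjoint elements $a_\tau\in M_q(\Ac)$.
Then
\begin{equation}\label{supports}
a_0-a_0b\in M_q(\Ker\sigma)\quad\text{and}\quad a_1b\in M_q(\Ker\sigma).
\end{equation}
Apply Lemma~\ref{index} to the image of $a_0$, and let $\pi_j$ be the pullback of $\pi_{\lambda_j}$ to~$\Ac$.
By (F1), $\pi_j(\Bc)$ is a nondegenerate commutative algebra of compact operators, and $\|\pi_j(a)\|\to0$ for $a\in\Ker\sigma$.
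So Hypothesis~\ref{hyp} holds.

By piecewise linear approximation, there are a graph and a continuous path of self-adjoint adapted elements $c_\tau$ with $\|c_\tau-a_\tau\|\le1/10$.
Put $T_\tau:=e_\infty+\pi(c_\tau)$, and fix $r\ge1$ with $(r+1)^s5^{-r}\le4^{-r}$.
We claim that there are an integer $M\ge1$ and a finite set $Y_0\subseteq Y$ such that, with $Q:=1-P_{Y_0}$, the following hold:
\begin{enumerate}[(a)]
\item If $y\notin Y_0$ lies in a component with more than $M$ points, then $\|\pi(c_0^r)P_y\|\le5^{-r}$.
\item If $y\notin Y_0$, the ball of radius $r$ about $y$ has at most $(r+1)^s$ points.
\item $\|(T_\tau^2-T_\tau)Q\|<1/4$ for all $\tau$.
\item $\|\pi(a_0-a_0b)Q\|\le1/10$ and $\|\pi(a_1b)Q\|\le1/10$.
\item If $y,z\notin Y_0$ are joined, then $|b(y)-b(z)|\le1/(3M)$.
\end{enumerate}
Indeed, $\|\hat c_0^{\,r}\|\le10^{-r}$ on $\Lambda$, so Lemma~\ref{limit}\eqref{limit2} gives $M$ and $Y_0$ satisfying (a).
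The other conditions are obtained by enlarging $Y_0$.
For (b) use Lemma~\ref{limit}\eqref{limit1}.
For (c) use the compactness of $[0,1]$ and the fact that $T_\tau^2-T_\tau$ has essential norm at most $11/100$.
For (d) use \eqref{supports}.
For (e) note that $\pi(bn-nb)$ is compact and that
$\|\pi(bn-nb)P_y\|=|b(ny)-b(y)|\,|n|(y)$.

Let $Z$ be a component disjoint from $Y_0$, and let $T_\tau^Z$ be the restriction of $T_\tau$ to the range of $P_Z$.
By (c), $\ind T_\tau^Z$ is defined and independent of $\tau$.
We show that it vanishes.

Assume first that $Z$ has more than $M$ points.
By (a) and (b), the self-adjoint block matrix of $\pi(c_0)^rP_Z$ has at most $(r+1)^s$ nonzero entries in each row and column, and each entry has norm at most $5^{-r}$.
The Schur test gives $\|\pi(c_0)P_Z\|^r\le4^{-r}$.
Hence $\ind T_0^Z=0$.

Assume now that $Z$ has at most $M$ points.
By (e), either $b\le2/3$ on all of $Z$, or $b\ge1/3$ on all of $Z$.
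In the first case (d) gives $\|\pi(a_0)P_Z\|\le3/10$, so $\|\pi(c_0)P_Z\|<1/2$ and $\ind T_0^Z=0$.
In the second case we get $\ind T_1^Z=0$ in the same way.

For large $j$, the space $\Hc_j$ is the direct sum of the ranges of such projections $P_Z$.
Since $\pi_j(c_0)$ is compact, all but finitely many of them satisfy $\|\pi(c_0)P_Z\|\le1/4$.
By additivity, $\ind(e_\infty+\pi_j(c_0))=0$.
On the other hand, for large $j$ the spectrum of $e_\infty+\pi_j(a_0)$ lies within $1/10$ of $\{0,1\}$.
The index is then defined along the segment between these two operators.
So $\ind(e_\infty+\pi_j(a_0))=0$, contrary to the choice of the~$\lambda_j$.
\end{proof}

\subsection{The case of nilpotent Lie groups}

In this subsection $G$ is a nilpotent Lie group, $\Bc$ is a Cartan subalgebra of $\Ac=C^*(G)$, and $E=[\gg,\gg]^\perp$ is the space of all characters.
We put
$$\gg^*_2:=[\gg,[\gg,\gg]]^\perp\setminus[\gg,\gg]^\perp.$$
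This set is nonempty unless $G$ is abelian.

\begin{lemma}\label{planes}
Let $\lambda\in\gg_2^*$ and $\xi\in E$.
Then the affine space $E':=\xi+\gg(\lambda)^\perp$ is contained in $E$.
It has a dense set of points through which there is a leaf contained in~$E'$.
\end{lemma}

\begin{proof}
We have $[\gg,\gg]\subseteq\gg(\lambda)$.
Hence $\gg(\lambda)\cap\Ker\lambda$ is an ideal, and the quotient by it is a Heisenberg algebra with character space $\gg(\lambda)^\perp$.
Compose the quotient map of $C^*$-algebras with the automorphism of $C^*(G)$ given by multiplication by the character $\xi$.
We get a surjection $\Ac\to C^*(H_{2l+1})$ under which the characters correspond to $E'$.
Leaves for $E'$ are also leaves for $E$, so Theorem~\ref{dense} applies.
\end{proof}

By Renault's theorem \cite[\S\S4--5]{Re08}, we may write $\Ac=C^*_r(\Gc,\Sigma)$.
Here $\Sigma$ is a twist over a second countable locally compact Hausdorff \'etale groupoid $\Gc$ with unit space $X$, and the units whose isotropy group $\Gamma_x$ is trivial are dense in~$X$.
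The normalizers are the elements whose open support is a bisection.
If $n\in\Nc$ and $|n|(x)>0$, we denote by $\gamma_n(x)$ the element of that bisection with source~$x$.

Since $\Ac$ is nuclear, $\Gc$ is amenable \cite{Ta14}.
Hence $\Ac$ is also the full $C^*$-algebra of $(\Gc,\Sigma)$ \cite{SiW13}.
We denote by $L_x$ the regular representation at $x\in X$.
It depends only on the orbit of $x$ up to equivalence, and it is irreducible if $\Gamma_x$ is trivial.
The functions $x\mapsto\|L_x(a)\|$ are lower semicontinuous.

\begin{lemma}\label{fibres}
Let $\xi\in E$ and $x=x(\xi)$.
\begin{enumerate}[{\rm(i)}]
\item\label{fibres1} The orbit of $x$ is $\{x\}$, and $\Gamma_x$ is abelian of torsion-free rank at most $\dim E$.
There is a homeomorphism $\widehat{\Gamma_x}\to\Phi(\xi)$, $\chi\mapsto\chi\xi$, such that
$\hat n(\chi\xi)=\chi(\gamma_n(x))\hat n(\xi)$ for all $n\in\Nc_\xi$.
\item\label{fibres2} There are at most countably many leaves through $\xi$.
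\item\label{fibres3} If $U\subseteq\widehat G$ is open and $\xi\in\overline U$, then $\Phi(\xi)\subseteq\overline U$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{fibres1}
Applying the character $\xi$ to $n^*bn$ and using \eqref{theta}, we see that $\theta_n(x)=x$ whenever $|n|(x)>0$.
So $\{x\}$ is a closed invariant set.
The quotient of $\Ac$ by the ideal generated by $\Cc_0(X\setminus\{x\})$ is then the twisted group algebra $C^*(\Gamma_x,\Sigma)$, and $\Phi(\xi)$ is its set of characters.
The character $\xi$ trivializes the twist over $\Gamma_x$, so this quotient is $C^*(\Gamma_x)$.

The quotient is unital and liminal, so its irreducible representations are finite-dimensional.
By Lie's theorem applied to $G$, they are one-dimensional.
Hence $\Gamma_x$ is abelian, and $\Phi(\xi)$ has the stated form.
The rank of $\Gamma_x$ equals the covering dimension of $\widehat{\Gamma_x}$ by \cite[(24.28)]{HR63}, and $\widehat{\Gamma_x}$ embeds into~$E$.

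\eqref{fibres2}
By \eqref{fibres1}, the leaves through $\xi$ correspond to the nontrivial closed connected subgroups of $\widehat{\Gamma_x}$.
By duality, these correspond to the proper subspaces of the finite-dimensional $\QQ$-vector space $\Gamma_x\otimes\QQ$.

\eqref{fibres3}
The representations $L_z$ with $\Gamma_z$ trivial form a faithful family, so their classes are dense in $\widehat G$.
Let $X_U$ be the invariant set of those $z$ for which $\Gamma_z$ is trivial and $[L_z]\in U$.
The classes $[L_z]$ with $z\in X_U$ are dense in $U$, so this family weakly contains~$\xi$.
Every $b\in\Bc$ that vanishes on $X_U$ is annihilated by the family, and therefore $x\in\overline{X_U}$.
By lower semicontinuity, the family weakly contains $L_x$.
Finally, $L_x$ is the regular representation of the abelian group $\Gamma_x$, so it weakly contains every point of $\Phi(\xi)$.
\end{proof}

\begin{proposition}\label{allplanes}
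There is a point $\xi\in E$ such that, for every $\lambda\in\gg_2^*$, the space $\xi+\gg(\lambda)^\perp$ contains a leaf through~$\xi$.
\end{proposition}

\begin{proof}
Choose $\xi$ so that the rank $r$ of $\Gamma_{x(\xi)}$ is maximal.
Choose $n_1,\dots,n_r\in\Nc_\xi$ such that the elements $\gamma_{n_i}(x(\xi))$ are independent over $\ZZ$.
Let $O\subseteq E$ be a ball about $\xi$ on which no $\hat n_i$ vanishes.

For each $k\in\ZZ^r$, the map $O\to\Gc$, $\eta\mapsto\prod_i\gamma_{n_i}(x(\eta))^{k_i}$, is continuous.
The unit space is open and closed in $\Gc$, and $O$ is connected.
So for $k\ne0$ this map never takes a value in $X$.
Thus the $\gamma_{n_i}(x(\eta))$ are independent for every $\eta\in O$.
By maximality of $r$, the quotient of $\Gamma_{x(\eta)}$ by the subgroup they generate is a torsion group.
Hence they cannot all be trivial on a nontrivial closed connected subgroup of $\widehat{\Gamma_{x(\eta)}}$.
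Consequently, on every leaf through $\eta\in O$, some $\hat n_i$ takes the value $-\hat n_i(\eta)$.

Now let $\lambda\in\gg_2^*$.
By Lemma~\ref{planes}, there are leaves $C_j\subseteq\xi+\gg(\lambda)^\perp$ through points $\xi_j\in O$ with $\xi_j\to\xi$.
Pick $b\in\Bc$ with $\hat b(\xi)=1$.
For large $j$, the leaf $C_j$ lies in the compact set $\{|\hat b|\ge1/2\}$.
After passing to a subsequence, the $C_j$ converge in the Hausdorff metric to a compact connected set $C$, and
$$\xi\in C\subseteq\Phi(\xi)\cap(\xi+\gg(\lambda)^\perp).$$
Some $\hat n_i$ takes the value $-\hat n_i(\xi)$ on $C$, so $C\ne\{\xi\}$.

Let $\eta,\eta'\in C$ be limits of points $\eta_j,\eta_j'\in C_j$.
Define $\zeta_j\in C_j$ by $\iota_{\xi_j}(\zeta_j)=\iota_{\xi_j}(\eta_j)\iota_{\xi_j}(\eta_j')^{-1}$, and let $\zeta\in C$ be a cluster point of $(\zeta_j)$.
Each $n\in\Nc_\xi$ belongs to $\Nc_{\xi_j}$ for large $j$, so $\iota_\xi(\zeta)=\iota_\xi(\eta)\iota_\xi(\eta')^{-1}$.
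Therefore $\iota_\xi(C)$ is a group, and $C$ is a leaf through~$\xi$.
\end{proof}

\section{Main results}\label{Sect_main}

\begin{theorem}\label{expgrowth}
Let $G$ be a connected solvable Lie group of exponential growth.
Then there is no regular pair $(C^*(G),\Bc)$.
In particular, $C^*(G)$ has no Cartan subalgebra, and it is not a quotient of the $C^*$-algebra of any twisted \'etale groupoid.
\end{theorem}

\begin{theorem}\label{nilpotent}
Let $G$ be a nilpotent Lie group such that $C^*(G)$ has a Cartan subalgebra.
Then there is a countable family of two-dimensional subspaces of $[\gg,\gg]^\perp$ such that, for every $\lambda\in\gg_2^*$, the space $\gg(\lambda)^\perp$ contains a member of the family.
\end{theorem}

For the existence result, let $N$ be a nilpotent Lie group with Lie algebra $\zg\oplus\spa\{X_i,Y_i\mid1\le i\le m\}$ as in \S\ref{Sect_field}, except that some of the $Z_i=[X_i,Y_i]$ may now vanish.
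The torus $\TT^m$ acts on $N$ by rotations.

\begin{theorem}\label{existence}
Let $\varphi\colon\RR^k\to\TT^m$ be a continuous homomorphism, where $k\ge0$, and let $G=N\rtimes_\varphi\RR^k$.
Then $C^*(G)$ has a Cartan subalgebra.
\end{theorem}

\begin{corollary}\label{families}
The $C^*$-algebras of the following nilpotent Lie groups have no Cartan subalgebra.
\begin{enumerate}[{\rm(i)}]
\item\label{families1} Every group whose Lie algebra has as a quotient the five-dimensional algebra with brackets $[X,Y_1]=Z_1$ and $[X,Y_2]=Z_2$.
This includes the real unitriangular groups of size at least $4$ and the nonabelian free nilpotent groups on at least $3$ generators.
\item\label{families2} The group with Lie algebra $\RR^m\oplus\RR^k$ whose bracket $\RR^m\times\RR^m\to\RR^k$ is a Zariski generic $k$-tuple of skew forms, where $m\ge3$ is odd, $k\ge3$, and $\RR^k$ is central.
\end{enumerate}
\end{corollary}

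Recall that a \emph{diagonal} is a Cartan subalgebra each of whose pure states has a unique state extension.

\begin{corollary}\label{classification}
Let $G$ be a connected and simply connected solvable Lie group.
\begin{enumerate}[{\rm(i)}]
\item\label{class1} Assume that $G$ is exponential and that $\gg$ has an abelian ideal of codimension one.
Then $C^*(G)$ has a Cartan subalgebra if and only if $G$ is abelian or $G\simeq H_3\times\RR^k$ for some $k\ge0$.
\item\label{class2} Assume that $\dim G\le4$.
Then $C^*(G)$ has a Cartan subalgebra if and only if $G$ has polynomial growth and is not the Engel group.
\item\label{class3} Assume that $G$ is exponential.
Then $C^*(G)$ has a diagonal if and only if $G$ is abelian.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem~\ref{existence} rests on the familiar commutativity of torus-invariant convolution algebras (see \cite{BJR90}).
It is in the spirit of the positive results of \cite{LR19}, and we claim no novelty for its basic cases.
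For $H_3$, the leaves of the resulting Cartan subalgebra are the circles about the origin in the plane of characters.

We do not obtain a criterion covering all groups of polynomial growth.
For instance, the above results do not decide the case of the complex Heisenberg group.
We also make no assertion about the stabilizations $C^*(G)\otimes\Kc$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{expgrowth}]
We first recall a reduction that goes back to \cite{AM66}.
The ideal $\dg:=[\gg,\gg]$ is nilpotent, and every weight of $\gg$ on $\dg$ is a sum of weights on $\dg/[\dg,\dg]$.
So some weight on $\dg/[\dg,\dg]$ is not purely imaginary.
The algebra $\gg$ acts on this space through its abelianization.
Hence the space has an irreducible quotient $V=\RR$ or $V=\CC$ on which $\gg$ acts by such a weight.

Let $\gg'$ be the corresponding quotient of $\gg$, so that $[\gg',\gg']=V$.
If $x\in\gg'$ acts invertibly on $V$, then $\gg'=V\rtimes\Ker(\ad x)$, and $\Ker(\ad x)$ is abelian.
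Divide by the kernel of the action of $\Ker(\ad x)$ on $V$.
We obtain a surjection from the universal cover of $G$ onto $V\rtimes D$, where $D$ is one of the following groups: $(0,\infty)$, a ray or logarithmic spiral in $\CC^\times$, or $\CC^\times$.
The group $V\rtimes D$ has trivial centre, so the surjection factors through~$G$.

The algebra $C^*(V\rtimes D)\simeq\Cc_0(\widehat V)\rtimes D$ has the quotient $\Wc:=\Cc_0(D\cup\{0\})\rtimes D$, which corresponds to the closure of a nonzero orbit in $\widehat V\simeq V$.
That orbit is free, and it is open and dense in its closure.
Since $D$ is amenable, $\Wc$ acts faithfully on $\Hc:=L^2(D)$, and there is an exact sequence
$$0\to\Kc(\Hc)\to\Wc\xrightarrow{\ \sigma\ }\Cc_0(\widehat D)\to0,
\qquad\widehat D\simeq\RR\ \text{ or }\ \widehat D\simeq\RR\times\ZZ.$$
The corner of $\Wc$ given by averaging over $D\cap\TT$ is $\Cc_0([0,\infty))\rtimes\RR$, where $\RR$ acts by dilations.
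Its $K$-theory vanishes by \cite{Co81}, so its index map $K_1(\Cc_0(\RR))\to\ZZ$ is bijective.
Hence $1+\Wc$ contains a Fredholm operator of nonzero index.

By Remark~\ref{quotients}, it suffices to show that there is no regular pair $(\Wc,\Bc)$.
Suppose that there is one.
For $b\in\Bc$ and $n\in\Nc$, the commutator $c:=bn-nb$ is compact, and expanding $c^*c$ shows that $c^*c\in\Bc$.
If $\Bc\cap\Kc(\Hc)=\{0\}$, it follows that $\Bc$ is central in $\Wc$, so it consists of scalars.
This is impossible, because $\Bc\ne\{0\}$ and $\Wc$ is not unital.

So $\Bc$ contains a nonzero compact operator, and it has a nonzero finite-dimensional eigenspace.
By \eqref{permute}, the closed sum of the finite-dimensional eigenspaces is invariant under $\Wc$, and hence equals $\Hc$.
Thus Hypothesis~\ref{hyp} holds with a single summand.
The connected components of $\widehat D$ are lines, so $\Lambda=\emptyset$ by Remark~\ref{noline}.
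Proposition~\ref{odd} now contradicts the existence of an operator of nonzero index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nilpotent}]
Take $\xi$ as in Proposition~\ref{allplanes}.
By Lemma~\ref{fibres}\eqref{fibres2}, there are only countably many leaves $C$ through $\xi$.
By Remark~\ref{noline}, each space $\spa(C-\xi)$ contains a two-dimensional subspace, and we choose one for each~$C$.
Every $\gg(\lambda)^\perp$ with $\lambda\in\gg_2^*$ contains one of the spaces $\spa(C-\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Number the planes so that $Z_i\ne0$ exactly for $i\le l$.
Then $N=N_1\times\RR^{2(m-l)}$, with $N_1$ as in \S\ref{Sect_field}.
Let $T\subseteq\TT^m$ be the closure of $\TT^l\varphi(\RR^k)$.
It acts on $G$, fixing $\RR^k$ pointwise.
We show that the fixed point algebra $\Bc:=C^*(G)^T$ is a Cartan subalgebra.

Averaging over $T$ gives a faithful conditional expectation onto $\Bc$ and an approximate unit in $\Bc$.
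The spectral subspaces of $T$ consist of normalizers and span a dense subspace.
It remains to prove that $\Bc$ is maximal commutative.

Put $\Bc_1:=C^*(N_1)^{\TT^l}$.
By (F1) and (F3), $\pi_\lambda(\Bc_1)$ is the algebra of diagonal compact operators for every $\lambda\in\Omega$.
So $\Bc_1$ is commutative by (F2), and hence so is
$$C^*(N)^T\subseteq\Bc_1\otimes C^*(\RR^{2(m-l)}).$$
The algebra $\Bc$ is the closed span of $C^*(N)^T\,C^*(\RR^k)$.
The two factors commute because $\varphi(\RR^k)\subseteq T$, so $\Bc$ is commutative.

Let $a\in C^*(G)$ commute with $\Bc$.
The elements of $\RR^k$ and of $\Bc_1$ are $T$-fixed multipliers of $C^*(G)$, and hence strict limits of elements of $\Bc$.
So $a$ commutes with them.
In particular, $a$ is fixed by $\varphi(\RR^k)$.

For $\lambda\in\Omega$, let $\Pi_\lambda$ be the representation of $G$ induced from the character $\lambda$ of the central subgroup $\exp\zg$.
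By (F2), its restriction to $N_1$ has the form $\pi_\lambda\otimes1$.
For $t\in\TT^l$, the unitary $W_\lambda(t)\otimes1$ lies in $\Pi_\lambda(\Bc_1)''$.
It therefore commutes with $\Pi_\lambda(a)$, with $\Pi_\lambda(\RR^k)$, and with $\Pi_\lambda(\RR^{2(m-l)})$.
By (F3) it implements the action of $t$ on all of $G$, and so $\Pi_\lambda(t\cdot a)=\Pi_\lambda(a)$.

The set $\Omega$ is conull in $\zg^*$, so the direct integral of the $\Pi_\lambda$ is the regular representation of $G$, which is faithful on $C^*(G)$.
Hence $a$ is fixed by $\TT^l$ as well.
It is then fixed by $T$, that is, $a\in\Bc$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{families}]
\eqref{families1}
Pull back $Z_1^*+tZ_2^*$ to a functional $\lambda_t\in\gg_2^*$.
The planes $\gg(\lambda_t)^\perp=\spa\{X^*,Y_1^*+tY_2^*\}$, $t\in\RR$, are pairwise distinct.
So the condition of Theorem~\ref{nilpotent} fails.

\eqref{families2}
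Write $m=2p+1$, and let $\omega_1,\dots,\omega_k$ be the skew forms.
For $\lambda\in\RR^k$, let $\kappa(\lambda)\in\RR^m$ be the vector of signed principal Pfaffians of order $2p$ of $\sum_i\lambda_i\omega_i$.
It is nonzero exactly when this form has corank one, and it then spans the kernel.
The requirement that the values of the polynomial map $\kappa$ span $\RR^m$ is a Zariski open condition on $(\omega_1,\dots,\omega_k)$.

Assume that this condition holds.
For any nonzero $\eta\in\gg^*$, the set of $\lambda\in\RR^k$ with $\eta\in\gg(\lambda)^\perp$ lies in a proper algebraic subset.
Indeed, this set is empty unless $\eta$ vanishes on $\RR^k$, and in that case it lies in $\{\lambda\mid\eta(\kappa(\lambda))=0\}$.
Countably many such subsets cannot cover the open set $\{\kappa\ne0\}$.
So the condition of Theorem~\ref{nilpotent} fails.

It remains to give one triple of forms for which the values of $\kappa$ span.
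Write $\RR^m=\RR^{p+1}\oplus F$, where $F$ is the space of polynomials of degree less than~$p$.
Put $v(t):=(1,t,\dots,t^p)$ and $f_t(s):=\sum_{i<p}t^is^i$.
Define skew forms by
$$\omega_1(f,v(s))=sf(s),\quad\omega_2(f,v(s))=f(s),\quad\omega_3(v(t),v(s))=(s-t)f_t(s)$$
for $f\in F$, with all remaining blocks equal to zero.
The form $\omega_1-t\omega_2-u\omega_3$ has corank one for $u=0$, and hence for a dense set of pairs $(t,u)$.
Its kernel contains $v(t)+uf_t$, and these vectors span $\RR^m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classification}]
An exponential group of polynomial growth is nilpotent.
By Theorem~\ref{expgrowth}, we may therefore assume that $G$ is nilpotent in \eqref{class1} and \eqref{class3}, and that it has polynomial growth in \eqref{class2}.

\eqref{class1}
The groups listed in the statement are covered by Theorem~\ref{existence}.
Conversely, let $X$ span a complement of the abelian ideal.
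If $\ad X$ has two Jordan blocks of size at least $2$ on that ideal, then Corollary~\ref{families}\eqref{families1} applies.
The only other case to exclude is
$$\gg=\spa\{X,Y_0,\dots,Y_d\}\oplus\RR^k,\qquad[X,Y_i]=Y_{i+1}\ \ (0\le i<d),\qquad d\ge2.$$

Let $\Pc_d$ be the space of real polynomials of degree at most $d$.
Identify $\gg^*$ with $\RR\times\Pc_d\times\RR^k$ by
$$\xi\mapsto\Bigl(\xi(X),\ \sum_i\xi(Y_i)t^i/i!,\ \xi|_{\RR^k}\Bigr).$$
The coadjoint action translates the variable of the polynomial and fixes the last component.
The characters are the points whose polynomial is constant.

Suppose that there is a Cartan subalgebra, and let $(s_0,c_0,w_0)$ and $(s,c,w)$ lie in the same fibre.
By Lemma~\ref{fibres}\eqref{fibres3}, the closure of an invariant open subset of $\gg^*$ contains both points or neither.
This gives $w=w_0$ at once.
Suppose that $c<c_0$.
Fix $0<\varepsilon<\min(1,c_0-c)$, and put
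$$U:=\{f\in\Pc_d\mid\deg f=d,\ (\forall t\in\RR)\ |f(t)-c|+|f'(t)|>\varepsilon\}.$$
This set is open and translation invariant, and $c\notin\overline U$.

For $R>0$ define
$$f_R(t):=\begin{cases}
c_0+t^d/R&\text{if $d$ is even,}\\
c_0+R^{1-d}t^{d-1}(t+R)&\text{if $d$ is odd.}
\end{cases}$$
In the even case $f_R\ge c_0$ everywhere.
In the odd case $f_R\ge c_0$ on $[-R,\infty)$ and $|f_R'|\ge1$ on $(-\infty,-R]$.
So $f_R\in U$ in both cases.
Moreover $f_R\to c_0$ as $R\to\infty$, where in the odd case we use $d\ge3$.
Thus the closure of $\RR\times U\times\RR^k$ contains exactly one of our two points, a contradiction.

By symmetry $c=c_0$.
So every fibre lies in a line, and by Remark~\ref{noline} there are no leaves.
This contradicts Lemma~\ref{planes}.

\eqref{class2}
The nilpotent groups of dimension at most $4$ are the abelian ones, $H_3$, $H_3\times\RR$, and the Engel group.
All of them are covered by \eqref{class1}.

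Let $G$ be nonnilpotent, of polynomial growth, with $\dim G\le4$.
Then $\gg$ has exactly one pair $\pm i\alpha$ of nonzero roots, each of multiplicity one.
The nilradical is $\Ker\alpha$, and it is abelian of dimension $2$ or $3$, or it is the three-dimensional Heisenberg algebra.
An element $x$ with $\alpha(x)=1$ acts on the nilradical with simple eigenvalues $\pm i$ and possibly~$0$.
So $x$ rotates a plane and annihilates a complement of that plane, and this complement is central and contains the brackets of the plane.
Hence Theorem~\ref{existence} applies with $m=k=1$.

\eqref{class3}
If $G$ is abelian, then $C^*(G)$ is a diagonal in itself.
Conversely, for a diagonal every fibre $\Phi(\xi)$ is a single point, so there are no leaves.
By Lemma~\ref{planes} we get $\gg_2^*=\emptyset$, that is, $G$ is abelian.
\end{proof}

\end{document}
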